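# Optimal Learning Times of Natural Gradient Descent for Wide Soft Committee Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natural gradient descent shortens the plateau of on-line learning in two-layer networks, and numerical work has suggested that its optimized learning time grows as $K^2$ with the number of hidden units $K$. We determine this time analytically for the site-symmetric order parameter equations, optimizing over all learning rate schedules. From an ordinary initial condition it grows as $K^{5/2}$, not $K^2$. A $K^2$ law is achieved by starting from nearly identical hidden units and raising the learning rate exponentially, and no site-symmetric initial condition improves on this exponent. Both laws are proved by matching upper and lower bounds, with exact prefactors.

## I. Introduction

On-line training of a soft committee machine spends most of its time in a symmetric phase, where the student's hidden units have not yet selected individual teacher units [1]. This phase lasts a time proportional to $\ln N$, where $N$ is the input dimension [2], and the coefficient grows quickly with the width $K$. West and Saad found a $K^{8/3}$ law for gradient descent (GD) and a $K^{5/2}$ law for adaptive back-propagation [3].

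Natural gradient descent (NGD) preconditions the gradient with the inverse Fisher information [4]. Rattray, Saad and Amari [5] and Rattray and Saad [6] derived its order parameter equations. They integrated the site-symmetric equations numerically with an optimized learning rate [7] and reported a learning time of order $K^2$. The usual analytical treatment was unavailable, because the Fisher information is singular at the symmetric fixed point of GD. Later work explained how NGD avoids this singularity for two units [8,9]. For GD, the order parameter equations have been made rigorous [10], combined with optimal control [11] and extended to extensive width [12]. To our knowledge the dependence of the NGD learning time on $K$ has never been derived.

Here we derive it, for the same equations as in [6]. A change of variables eliminates the inverse Fisher matrix, and the optimization over schedules can then be solved for large $K$. For a noiseless teacher with unit weight vectors and an initial overlap of $N^{-1/2}$, the shortest learning time from an ordinary start is $0.150\,K^{5/2}\ln N$. The reported $K^2$ law therefore fails for wide networks. We then show that the unmodified NGD update does achieve $0.189\,K^2\ln N$ with a different initialization and schedule, and that this is optimal. Finally we prove convergence to the teacher for vanishing learning rate, where the plateau has length $\ln\ln N$ in rescaled time.

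## II. Natural gradient descent

Inputs are $\xi\sim\mathcal N(0,I_N)$. Labels $\zeta$ equal $\phi_B(\xi)=\sum_{n=1}^K g(B_n\cdot\xi)$ plus Gaussian noise of variance $\sigma^2$, with $g(x)=\operatorname{erf}(x/\sqrt2)$ and $B_n\cdot B_l=T\delta_{nl}$. The student $\phi_J=\sum_{i=1}^K g(x_i)$, $x_i=J_i\cdot\xi$, is updated on each new example by

$$J\leftarrow J+\frac{\eta}{N}\,G^{-1}(\zeta-\phi_J)\nabla_J\phi_J,\qquad G=\langle\nabla_J\phi_J\,\nabla_J\phi_J^{\mathsf T}\rangle. \tag{1}$$

The matrix $G$ is invertible when $J_i\ne\pm J_j$ for $i\ne j$, since Gaussians with distinct exponents are linearly independent over the polynomials. We write $\Delta=\phi_B-\phi_J$ and $\epsilon_g=\frac12\langle\Delta^2\rangle$.

The mean update defines the natural gradient flow. We denote its time by $\tau$ and its derivative by a dot. The flow makes $\dot\phi_J$ the orthogonal projection of $\Delta$ onto the tangent space of the model, so any parametrization may be used. We choose

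$$w_i=\frac{J_i}{\sqrt{1+|J_i|^2}},\qquad u_n=\frac{B_n}{\sqrt{1+T}},\qquad t=|u_n|^2=\frac{T}{1+T}.$$

Then $\langle g(x_i)g(x_j)\rangle=\frac2\pi\arcsin(w_i\cdot w_j)$ [1]. With $\Phi(z)=(1-z^2)^{-1/2}$, the projection condition is

$$\sum_j\Big[\Phi(w_i\cdot w_j)\dot w_j+\Phi'(w_i\cdot w_j)(w_i\cdot\dot w_j)w_j\Big]=\sum_n\Phi(w_i\cdot u_n)u_n-\sum_j\Phi(w_i\cdot w_j)w_j. \tag{2}$$

Multiply by $w_i^{\mathsf T}$, sum over $i$ and add the transpose. The left side becomes $\dot M$, where $M=\sum_{ij}\Phi(w_i\cdot w_j)w_iw_j^{\mathsf T}$. Hence, for any student configuration, the block of $M$ orthogonal to the teacher vectors decays exactly as $e^{-2\tau}$. This identity underlies the solution below.

## III. Statistical mechanics framework

Let $\alpha$ be the number of examples divided by $N$. As $N\to\infty$, the overlaps $Q_{ij}=J_i\cdot J_j$ and $R_{in}=J_i\cdot B_n$ obey closed equations [6] of the form

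$$\frac{d}{d\alpha}=\eta\,\mathcal D+\eta^2\mathcal N. \tag{3}$$

Here $\mathcal D$ is the flow (2). The fluctuation term $\mathcal N$ leaves $R_{in}$ fixed and changes $[Q_{ij}]$ at the rate $\Gamma^{-1}\Upsilon\Gamma^{-1}$, where

$$\Gamma_{ij}=\langle g'(x_i)g'(x_j)\rangle,\qquad \Upsilon_{ij}=\langle g'(x_i)g'(x_j)(\Delta^2+\sigma^2)\rangle .$$

We study the invariant site-symmetric system, in which $[Q_{ij}]$ has diagonal entries $Q$ and off-diagonal entries $C<Q$, while $[R_{in}]$ has entries $R$ and $S$. Define $m,q,s,r$ by

$$w_i\cdot w_j=m+q\left(\delta_{ij}-\tfrac1K\right),\qquad w_i\cdot u_n=s+r\left(\delta_{in}-\tfrac1K\right).$$

Call the diagonal and off-diagonal values $q_d,q_o$ and $r_d,r_o$ respectively. Bars denote means over units, so $m=|\bar w|^2$ and $s=\bar w\cdot\bar u$. Put

$$\begin{aligned}a&=\Phi(q_d)-\Phi(q_o),& A&=\Phi(q_d)+(K-1)\Phi(q_o),\\ h&=\Phi(r_d)-\Phi(r_o),& H&=\Phi(r_d)+(K-1)\Phi(r_o).\end{aligned}$$

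Specialization is measured by $\rho=r/\sqrt{qt}$, the cosine between $J_i-\bar J$ and $B_i-\bar B$. In the variables

$$X=a\Big(q-\frac{r^2}{t}\Big),\qquad Y=A\Big(m-\frac{Ks^2}{t}\Big),\qquad Z=\sqrt a\,r,\qquad U=\sqrt A\,s,$$

the flow is (appendix A)

$$\dot X=-2X,\qquad \dot Y=-2Y,\qquad \dot Z=\frac{th}{\sqrt a}-Z,\qquad \dot U=\frac{tH}{K\sqrt A}-U. \tag{4}$$

With $L=\ln[\rho^2/(1-\rho^2)]$ and $\gamma=th/(ar)$, the full dynamics gives

$$\frac{dL}{d\alpha}=2\eta\gamma-\eta^2\frac{D_1}{X},\qquad \frac{dX}{d\alpha}=-2\eta X+\eta^2\chi D_1. \tag{5}$$

The noise strength $D_1$ and the factor $\chi$ are defined in appendix A. Equations (4) and (5) are exact for every $K$.

## IV. Generic results for a symmetric system

Fix $0<\varepsilon<(\arcsin t-t)/\pi$. The learning time $\alpha^*$ is the infimum, over all piecewise continuous schedules $\eta(\alpha)\ge0$, of the time needed to reach $\epsilon_g\le\varepsilon K$. The choice in [6] was $\varepsilon=10^{-4}$ with $T=1$.

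Let $\rho_0$ be the initial value of $\rho$ and $\ell=\ln(1/\rho_0^2)$. Random initial vectors correspond to $\ell\approx\ln N$. We keep $T$ fixed, allow $\sigma^2=O(K)$, and define

$$D=K(\arcsin t-t)+\frac{\pi\sigma^2}{2},\qquad \Lambda=\frac{KD}{t^3}. \tag{6}$$

Thus $\Lambda$ is of order $K^2$. For $T=1$ and $\sigma^2=0$ it equals $(4\pi/3-4)K^2\approx0.189K^2$.

The symbols $o(\cdot)$ and $O(\cdot)$ refer to $K\to\infty$, uniformly in $\rho_0$ and in the schedule, whereas $O_K(1)$ may depend on $K$ but not on $\rho_0$. We write $\alpha^*\simeq c_K\ell$ if the lower and upper limits of $\alpha^*/\ell$ as $\rho_0\to0$ are both $(1+o(1))c_K$.

### A. Globally optimal performance

Consider the initial condition of [6]: $Q=Q_0>0$ fixed, $C=S=0$ and $R=\rho_0\sqrt{Q_0T}$.

**Result 1.** *For every $\rho_0\le1/K$,*

$$\alpha^*\ge(1-o(1))\,\frac{9}{8\sqrt2}\,\sqrt K\,\Lambda\,\ln\frac1{K^2\rho_0^2}. \tag{7}$$

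*The coefficient is exact:*

$$\alpha^*\simeq\frac{9}{8\sqrt2}\,\sqrt K\,\Lambda\,\ell. \tag{8}$$

*It is attained by using the constant rate $\eta_*=2\sqrt2/(3\sqrt K\Lambda)$ during the symmetric phase.*

The proof is in appendices C and E, and the mechanism can be read from (5). Set

$$X_*=\sqrt2\,t^3K^{-3/2},\qquad \kappa=(X/X_*)^{1/3}.$$

On the plateau $\gamma\approx\kappa^{-2}$, $\chi\approx3$ and $D_1\approx D$. A constant rate holds $X$ at $3\eta D/2$, so that

$$\frac{dL}{d\alpha}\approx\frac49(3\kappa-\kappa^3)\frac{X_*}{D}.$$

This is largest at $\kappa=1$. Larger rates let fluctuations push the hidden units apart, which weakens the signal $\gamma$. Appendix C shows that no time-dependent schedule escapes this trade-off.

From an ordinary start NGD thus has the same exponent as adaptive back-propagation [3]. The short preliminary GD stage used in [6] cannot lower the coefficient in (8), as shown in appendix C. We have not repeated the numerical integration of [6]. Its fit of $K^2$ may reflect moderate widths, since the approximation $\chi\approx3$ has corrections of order $K^{-1/2}$.

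### B. Nearly identical hidden units

The signal is strongest relative to the noise when $q\ll1/K$. A rate large enough to exploit this drives $q$ out of that range, but only exponentially. One can therefore start far inside it.

Take a mean vector $\bar J=\bar u+O(1/K)$, independent of $\rho_0$, and set

$$Q-C=\rho_0^{2\beta},\qquad R-S=\rho_0\sqrt{(Q-C)T},\qquad 0<\beta\le1. \tag{9}$$

This corresponds to adding independent random vectors of squared length $N^{-\beta}$ to $\bar J$. The mean is cheap to obtain. Since $\langle\zeta\xi\rangle=\sqrt{2/\pi}\,K\bar u$ and $\langle\zeta^2\rangle=O(K)$, a Hebbian average over a time $\alpha=K$ gives it to the required accuracy.

**Result 2.** *From the initial condition (9),*

$$\alpha^*\simeq\frac{(1+\beta)^2}{4\beta}\,\Lambda\,\ell. \tag{10}$$

*This is attained by using, during the symmetric phase,*

$$\eta=\frac{\nu q}{t\Lambda},\qquad \nu=\frac{2\beta}{1+\beta}+o(1). \tag{11}$$

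*For every site-symmetric initial condition with $\rho_0\le1/K$,*

$$\alpha^*\ge(1-o(1))\,\Lambda\ln\frac1{K^2\rho_0^2}. \tag{12}$$

The proof is again in appendices C and E. Every $\beta>0$ gives a $K^2$ law, and $\beta=1$ saturates (12). In that case the gain over the best schedule from an ordinary start is a factor $9\sqrt K/(8\sqrt2)\approx0.80\sqrt K$, independent of $T$ and $\sigma^2$.

The rule (11) uses only $T$, $\sigma^2$ and the student's own overlaps $q=(Q-C)/(1+Q)$. It makes $\eta$ grow exponentially. Related ideas in other problems are small initialization for preconditioned matrix sensing [13] and long steps near degenerate minima [14].

### C. Small learning rates

The symmetric phase has been described as absent when $\eta\to0$ [6,8]. A doubly logarithmic plateau in fact remains.

**Result 3.** *For all sufficiently large $K$, the flow (4) converges to the teacher from every state with $r,s>0$. From the initial condition of Result 1, it first reaches $\epsilon_g\le\varepsilon K$ at $\tau=\ln\ell+O_K(1)$ as $\rho_0\to0$.*

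The proof is in appendix D. It also supplies the last stage of the optimal schedules, so (8) and (10) concern the complete learning time.

## V. Conclusion

We have solved the learning rate optimization for NGD in wide site-symmetric committee machines. The shortest learning time grows as $K^{5/2}$ from an ordinary start and as $K^2$ from nearly identical units, with explicit prefactors that include output noise.

These statements concern the $N\to\infty$ site-symmetric equations. The growth rates are not an artifact of pairing student $i$ with teacher $i$. Perturbations of $[R_{in}]$ with zero row and column sums form an irreducible representation of the student and teacher permutations, and it occurs only once among the order parameters. In the full equations linearized about a trajectory with $R=S$, they therefore all grow by the same factor as $R-S$.

We have not analysed other symmetry-breaking modes, which may lead to different plateaus [2]. Nor have we analysed finite-$N$ corrections, which may matter when $Q-C$ is as small as $1/N$. The lower bounds apply to NGD and not to algorithms that reuse examples [15].

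## Appendix A: Equations of motion

By symmetry $w_i\cdot\dot w_j=\frac12\frac{d}{d\tau}(w_i\cdot w_j)$. With $v_i=w_i-\bar w$ and $b_i=u_i-\bar u$, equation (2) splits into

$$a\dot v_i+\tfrac12\dot a\,v_i=hb_i-av_i,\qquad A\dot{\bar w}+\tfrac12\dot A\,\bar w=H\bar u-A\bar w.$$

The left sides are $\sqrt a\,\frac{d}{d\tau}(\sqrt a\,v_i)$ and $\sqrt A\,\frac{d}{d\tau}(\sqrt A\,\bar w)$. Components along $b_i$ and $\bar u$ give the equations for $Z$ and $U$. Components orthogonal to the teacher give those for $X$ and $Y$. Since $e^L=Z^2/(tX)$, we have $\dot L=2\gamma$.

Let $Q_\pm=Q\pm C$, $\Omega_1=1+Q_++Q_-$ and $\Omega_2=(1+Q_+)(1+Q_-)$. The eigenvalues of $\Gamma$ are $2\tilde a/\pi$ on differences and $2\tilde A/\pi$ on the uniform vector, where

$$\tilde a=\frac a{1+Q}=\frac{Q_+Q_-}{\sqrt{\Omega_1\Omega_2}\,(\sqrt{\Omega_1}+\sqrt{\Omega_2})},\qquad \tilde A=\frac A{1+Q}=\frac1{\sqrt{\Omega_1}}+\frac{K-1}{\sqrt{\Omega_2}}. \tag{A1}$$

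Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ be normalized averages with weights $[g'(x_1)-g'(x_2)]^2$ and $[\sum_ig'(x_i)]^2$. Define $D_j=\frac\pi2(\sigma^2+\langle\Delta^2\rangle_j)$. Then

$$\mathcal NQ_-=n_1=\frac{D_1}{\tilde a},\qquad \mathcal N|\bar J|^2=n_2=\frac{D_2}{K\tilde A},\qquad \mathcal NQ_+=\Big(1-\frac2K\Big)n_1+2n_2.$$

In the original variables,

$$X=\tilde a\Big[Q_--\frac{(R-S)^2}{T}\Big],\qquad Y=\tilde A\Big[|\bar J|^2-\frac{K(\bar J\cdot\bar B)^2}{T}\Big],\qquad U=\sqrt{\frac{\tilde A}{1+T}}\;\bar J\cdot\bar B.$$

Because $\mathcal N$ fixes $R$ and $S$, equation (5) follows with

$$\chi=1+(1-\rho^2)\frac{Q_-}{n_1}\,\mathcal N\ln\tilde a. \tag{A2}$$

Since $\mathcal N$ increases both $Q_\pm$, it decreases $\tilde A$, and

$$\mathcal NY\le D_2/K,\qquad -(n_1+n_2)\le\mathcal N\ln|U|\le0. \tag{A3}$$

As a check, near the teacher $\chi=1$ and $D_1=D_2=\pi\sigma^2/2$. For $\eta=1/\alpha$ this gives $\epsilon_g\sim[(K-1)X+KY]/\pi=K\sigma^2/(2\alpha)$, the asymptotic result of [6].

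## Appendix B: Estimates in the symmetric phase

Throughout this appendix $|\rho|\le1/K$. For $|z'|\le z<1$,

$$\tfrac12(z^2-z'^2)\le\Phi(z)-\Phi(z')\le\tfrac12(z^2-z'^2)(1-z^2)^{-3/2}. \tag{B1}$$

Define $\theta=(1-2/K)Q_-/Q_+$, so that $\theta\le\min(1,q/q_d)$. For $K\ge6$, (B1) gives

$$a\ge\frac{(1-2/K)q^2}{2\theta}=q\Big[m+\frac{1-2/K}{2}\,q\Big]\ge q\Big(m+\frac q3\Big). \tag{B2}$$

The first inequality is tight to a factor $1+o(1)$ when $Q=o(1)$. Also, $X=O(X_*)$ implies $q=O(K^{-1/2})$.

### 1. Noise strength

Given the student fields, the teacher fields are $\hat y+\tilde y$. Here $\hat y$ is linear in the student fields and $\tilde y\sim\mathcal N(0,\Sigma)$, with

$$\Sigma=T(1-\rho^2)(I-\Pi)+T(1-\bar\rho^2)\Pi,\qquad \bar\rho^2=\frac{Ks^2}{mt}\le1.$$

The matrix $\Pi$ projects onto the uniform vector. We have $\langle|\hat y|^2\rangle\le2T$, $\Sigma_{11}=T-O(1/K)$ and $\Sigma_{12}=O(1/K)$. Separating the linear part of the arcsine,

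$$\frac\pi2\operatorname{Var}\sum_ng(\tilde y_n)=\sum_{nl}\arcsin\frac{\Sigma_{nl}}{1+\Sigma_{11}}=K(\arcsin t-t)+\frac{KT(1-\bar\rho^2)}{1+\Sigma_{11}}+O(1). \tag{B3}$$

By the Gaussian Poincaré inequality, shifting $\tilde y$ by $\hat y$ changes the standard deviation of this sum by at most $\sqrt T\sup|g''|\,|\hat y|$.

The weight in $\langle\cdot\rangle_1$ depends only on the independent standard normals $z_\pm=(x_1\pm x_2)/\sqrt{2Q_\pm}$. It is even in each, and its mean is proportional to $\tilde a$. Differentiating with respect to the variances and using (A1),

$$\langle z_\pm^2\rangle_1=1+2\,\frac{\partial\ln\tilde a}{\partial\ln Q_\pm}\le3.$$

Hence $\langle|\hat y|^2\rangle_1\le6T$. The conditional mean of $\Delta^2$ is at least the conditional variance of $\phi_B$. Averaging with and without the weight gives

$$D_1\ge(1-o(1))D,\qquad \epsilon_g\ge(1-o(1))\frac K\pi(\arcsin t-t). \tag{B4}$$

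In particular, $|\rho|$ must reach $1/K$ before $\epsilon_g$ reaches $\varepsilon K$. Since $|\Delta|\le2K$, we also have $D_2=O(K^2)$, and so $n_2/n_1=O(a/A)=O(1)$.

### 2. The factor χ

Put $e_\pm=\mathcal N\ln Q_\pm$. Then $e_+\ge\theta e_-$ and $e_+=\theta e_-[1+O(a/A)]$. Since $\mathcal N\ln\Omega_1\le\mathcal N\ln\Omega_2$, equation (A1) gives

$$\frac{e_+}{1+Q_+}+\frac{e_-}{1+Q_-}-\frac12\mathcal N\ln\Omega_1\le\mathcal N\ln\tilde a\le e_++e_-.$$

Moreover $\frac12\mathcal N\ln\Omega_1\le(n_1+n_2)/(1+Q)=O(qe_-)$. By (A2),

$$\chi\ge1-o(1)\ \text{ if }q=o(1),\qquad \chi=2+\theta+o(1)\ \text{ if }Q=o(1). \tag{B5}$$

### 3. The signal

We have $s^2\le mt/K$ and $r^2\le qt/K^2$, so $r_d,r_o=O(K^{-1/2})$. Hence $H=K+O(1)$ and $|h/r|\le(1+o(1))(|s|+|r|)$. Using $X\le aq$, (B2) and the Cauchy–Schwarz inequality,

$$X\gamma^2\le(1+o(1))\frac{t^2(|s|+|r|)^2}{m+q/3}\le(1+o(1))\frac{t^3}{K}. \tag{B6}$$

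Now $A\ge K$, so by (4) and (A3) every schedule preserves the bound $|U|\le(1+o(1))t/\sqrt K$. It holds for both of our initial conditions, and it implies $|s|\le(1+o(1))t/K$.

From $X\le aq$ and (B2) we get $a^3\ge(1-2/K)X^2/(2\theta)$, that is, $t^2/(Ka)\le(1+o(1))\theta^{1/3}\kappa^{-2}$. The contribution of $|r|$ to $\sqrt X|\gamma|$ is $O(|r|\sqrt{q/a})=O(1/K)=o(\sqrt{X_*})$. Therefore

$$\sqrt{X/X_*}\,|\gamma|\le(1+o(1))\,\theta^{1/3}\kappa^{-1/2}+o(1). \tag{B7}$$

### 4. The plateau region

Let $\mathcal R$ be the set of states with

$$|\rho|\le1/K,\qquad X\le2X_*,\qquad Y\le K^{-1/2},\qquad |\sqrt K\,U/t-1|\le K^{-1/4}.$$

From $Am=Y+KU^2/t$ we get $m=O(1/K)$. Thus $Q=O(K^{-1/2})$ and $A,H=K+O(1/K)$. It follows that $m,s=(1+o(1))t/K$, $r=o(s)$, $\bar\rho^2=1-o(1)$ and $|\bar w-\bar u|=o(K^{-1/2})$. We claim that in $\mathcal R$

$$\gamma=(1+o(1))\frac{t^2}{Ka},\qquad \chi=2+\theta+o(1),\qquad D_1=(1+o(1))D. \tag{B8}$$

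Only the upper bound on $D_1$ remains to be shown. By (B3) and the Poincaré bound, the conditional variance of $\phi_B$ contributes $K(\arcsin t-t)+o(K)$. The conditional mean of $\Delta$ is

$$\sum_ng\Big(\frac{\hat y_n}{\sqrt{1+\Sigma_{11}}}\Big)-\sum_ig(x_i).$$

Expand $g(x)=g'(0)x+O(|x|^3)$. The linear part is Gaussian with variance $o(K)$, because $\bar\rho^2=1-o(1)$ and $|\bar w-\bar u|=o(K^{-1/2})$. The remainder has $L^4$ norm $O(K\cdot K^{-3/4})=o(\sqrt K)$.

Finally, $|g'(x_1)-g'(x_2)|=O(|x_1^2-x_2^2|)$ and $\tilde a$ is of order $Q_+Q_-$. The normalized weight is therefore $O(z_+^2z_-^2)$. By Cauchy–Schwarz the conditional mean contributes $o(K)$ to $D_1$, which proves (B8).

## Appendix C: Lower bounds

We use the verification argument of dynamic programming. Choose $P(X)\ge0$ and let $W(X)=\int_X^\infty P(X')\,dX'/X'\ge0$. Whenever $1+P\chi>0$, equation (5) gives, for any $\eta$,

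$$\frac{d(L+W)}{d\alpha}=2\eta(\gamma+P)-\eta^2\frac{D_1}X(1+P\chi)\le\frac{X(|\gamma|+P)^2}{D_1(1+P\chi)}. \tag{C1}$$

We integrate until $|\rho|$ first reaches $1/K$. By then $L$ has increased by at least $\ln[1/(K^2\rho_0^2)]$. Taking $P=0$ and using (B4) and (B6) proves (12).

### 1. Ordinary start

Take $P=\max(\kappa^{-2}-\frac23,0)$, so that $W=0$ initially. Put $\omega=\theta^{1/3}\le1$ and

$$f=\frac{\kappa^3(\omega\kappa^{-2}+P)^2}{1+P\chi}.$$

By (B4) and (B7), it suffices to show $f\le\frac89+o(1)$. The right side of (C1) is then at most $(1+o(1))\,8X_*/(9D)$, which gives (7). There are three cases.

(i) If $\kappa^2\ge3/2$, then $P=0$ and $f\le\sqrt{2/3}<8/9$.

(ii) If $\kappa^2<3/2$ and $Q\le K^{-1/4}$, then (B5) lets us set $\chi=2+\omega^3$, at the cost of a factor $1+o(1)$. Since $P\le\kappa^{-2}$,

$$\frac{\partial\ln f}{\partial\omega}\ge\frac2{1+\omega}-\frac{3\omega^2}{2+\omega^3}\ge0.$$

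At $\omega=1$ we have $f=\frac49(3\kappa-\kappa^3)\le\frac89$.

(iii) If $\kappa^2<3/2$ and $Q>K^{-1/4}$, then $\theta\le q/q_d=o(1)$ and $\chi\ge1-o(1)$. Using $1+P\ge\kappa^{-2}$,

$$f\le\kappa\left(1-\tfrac23\kappa^2\right)^2+o(1)\le\tfrac{\sqrt2}3+o(1)<\tfrac89.$$

The same coefficient of $\ell$ is a lower bound for starts in any fixed compact set with $Q>C$. This covers a preliminary GD stage of fixed duration and bounded rate. Indeed, the bound on $|U|$ used in (B7) is established once $\tau=\int\eta\,d\alpha$ reaches some $O_K(1)$ value. Until then (5) and (B5) give $X\ge\min(X(0),X_*)e^{-2\tau}$. So $W$ stays bounded and, by (B6), $L$ gains only $O_K(1)$.

### 2. Nearly identical units

Take $P=P_0=(1-\beta)/(4\beta)$ for $X<X_*$, and $P=0$ otherwise.

If $X\ge X_*$, then (B7) makes the right side of (C1) $o(1/\Lambda)$. The same holds if $X<X_*$ and $Q>K^{-1/4}$, because then $\chi>0$ and the first inequality of (B6) gives $X\gamma^2=O(K^{-7/4})$. In the remaining case $\chi\ge2-o(1)$, and (B6) bounds the right side by $(1+o(1))/[(1+2P_0)\Lambda]$.

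Initially $\ln X=-2\beta\ell+O_K(1)$, so $W=2\beta P_0\ell+O_K(1)$. Therefore

$$\alpha^*\ge(1-o(1))(1+2P_0)(1-2\beta P_0)\Lambda\ell-O_K(1).$$

Since $(1+2P_0)(1-2\beta P_0)=(1+\beta)^2/(4\beta)$, this is the lower bound in (10).

## Appendix D: Convergence of the flow

In the first and third parts $K$ is fixed and $c$ denotes positive constants.

### 1. Compactness

If $r,s>0$, then (B1) gives $h\ge rs$. By (4), $r$ and $s$ stay positive and $\rho$ increases.

Since $|r_d|,|r_o|\le\sqrt t$, both $h$ and $H$ are bounded. The equations

$$\frac{dZ^2}{d\tau}=2thr-2Z^2,\qquad \frac{dU^2}{d\tau}=\frac{2tHs}K-2U^2$$

then show that $aq=X+Z^2/t$ and $Am=Y+KU^2/t$ are bounded. If $q_d\to1$, then $A\to\infty$, so $m\to0$ and $q_o\to-1/(K-1)$. For $K\ge3$ this forces $aq\to\infty$, a contradiction. Thus $q_d$ stays away from $1$.

It follows that $\dot U\ge c-U$, so $s,m\ge c$ for $\tau\ge1$. Then $a$ is comparable to $q$, $h$ is comparable to $r$, and

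$$\dot Z\ge c\rho-Z. \tag{D1}$$

The trajectory therefore remains in a compact set with $q,r,s>0$. As $\epsilon_g$ decreases strictly away from stationary points, all limit points are stationary.

### 2. Stationary points

At a stationary point $X=Y=0$. Writing $r=tp$ and $s=tl/K$ with $p,l>0$, we have $q=tp^2$ and $m=tl^2/K$. The remaining conditions are

$$h=pa,\qquad H=lA.$$

Both $p\le\sqrt{2/t}$ and $l\le\Phi(\sqrt t)$ are $O(1)$, so $q_o,r_o=O(1/K)$. Either $p\le1$, giving $q_d\le t+O(1/K)$, or $a\le h\le\Phi(\sqrt t)$. In both cases $q_d$ is bounded away from $1$ uniformly in $K$. Now

$$r_d-q_d=t\Big[\Big(1-\frac1K\Big)p(1-p)+\frac{l(1-l)}K\Big],\qquad r_o-q_o=\frac tK\big[l(1-l)-p(1-p)\big].$$

Hence $H-A=O(|1-p|+|1-l|)$. Since $l-1=(H-A)/A$ and $A\ge K$, we get $|1-l|=O(|1-p|/K)$.

Suppose $p\ge1/2$ and $p\ne1$. Then

$$h-a=\Phi(r_d)-\Phi(q_d)+O(|1-p|/K^2),$$

with $r_d-q_d=tp(1-p)(1+O(1/K))$ and $r_d,q_d\ge t/5$. So $h-a$ has the sign of $1-p$, contradicting $h-a=(p-1)a$.

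Suppose $p<1/2$. Then $q_d\le\frac14+O(1/K)$, and (B1) gives

$$a/h\le(1-q_d^2)^{-3/2}\,p\max(p,l)<1.$$

This contradicts $a/h=1/p$. Thus $p=l=1$, which is the teacher.

### 3. Plateau length

From the initial condition of Result 1, the constants in part 1 are uniform as $\rho_0\to0$. For $\tau\le1$, $\gamma$ is bounded. For $\tau\ge1$ and $\rho\le1/K$, $X$ is comparable to $a^2$, so $\gamma$ is comparable to $X^{-1/2}$ and hence to $e^\tau$.

Since $\dot L=2\gamma$, the value $\rho=1/K$ is reached at $\tau=\ln\ell+O_K(1)$. By (B4), learning cannot finish earlier. One unit of time later, (D1) places the state in a compact set independent of $\rho_0$, from which the remaining time is bounded. This proves Result 3.

## Appendix E: Optimal schedules

In the time $\tau=\eta\alpha$, equation (3) is the smooth perturbation $\mathcal D+\eta\mathcal N$ of the flow. By Result 3 and continuous dependence, a small constant rate takes any compact set of states with $q,r,s>0$ to $\epsilon_g\le\varepsilon K$ in bounded time. It therefore suffices to reach $\rho=1/K$ inside $\mathcal R$, with $X$ bounded below independently of $\rho_0$.

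### 1. Ordinary start

First follow the flow with $\rho_0=0$ until $X=X_*$. This takes $\tau=\frac34\ln K+O(1)$. Along the way $m=O(1/K)$ and $aq=O(1)$, so $A,H=K+O(1)$. By (4), at the end $Y=O(K^{-3/2})$ and $\sqrt K\,U/t=1+O(K^{-3/4})$. For small $\rho_0$, a small constant rate approximates this stage arbitrarily well. It takes time $O_K(1)$ and changes $L$ by $O_K(1)$.

Next use $\eta_*=2X_*/(3D)$. In $\mathcal R$ with $X\ge X_*/2$, the variable $q$ is of order $K^{-1/2}$ and $\theta=1-o(1)$. Equations (4), (5), (A3) and (B8) give

$$\frac{dX}{d\tau}=-2X+2X_*(1+o(1)),\qquad \frac{dY}{d\tau}\le-2Y+O(X_*),$$

$$\frac{d}{d\tau}\frac{\sqrt K\,U}t=1-\frac{\sqrt K\,U}t+O(K^{-1/2}).$$

The state thus stays in $\mathcal R$, with $X=(1+o(1))X_*$, until $\rho=1/K$. There $a=(1+o(1))t^2/K$ and $\gamma=1+o(1)$, so

$$\frac{dL}{d\alpha}=(1+o(1))\,\frac43\,\eta_*=(1+o(1))\frac{8\sqrt2}{9\sqrt K\Lambda}.$$

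This completes the proof of Result 1.

### 2. Nearly identical units

The state (9) lies in $\mathcal R$, with $Y=O(1/K)$ and $\sqrt K\,U/t=1+O(K^{-1/2})$. Use $\eta=\nu q/(t\Lambda)$ with $\beta/(1+\beta)\le\nu\le3/2$, until either $\rho=1/K$ or $X=K^{-4}$.

In this part of $\mathcal R$ we have $q=O(K^{-3/2})$ and $\theta=o(1)$. Up to factors $1+o(1)$, $X=tq^2/K$ and $\gamma=t/q$. Equations (5) and (B8) become

$$\frac{dL}{d\alpha}=\frac{2\nu-\nu^2+o(1)}\Lambda,\qquad \frac{d\ln X}{d\alpha}=\frac{2\nu^2+o(1)}\Lambda. \tag{E1}$$

By (A3), fluctuations raise $Y$ at rate $O(X/\Lambda)$ and change $\ln U$ at rate $O(q/\Lambda)$. Since $X$ grows exponentially on the scale $\Lambda$, the total changes are $O(K^{-4})$ and $O(K^{-3/2})$. The flow only shrinks $Y$ and draws $\sqrt K\,U/t$ towards $1+O(1/K)$. The state therefore stays in $\mathcal R$.

To reach their stopping values, $L$ must rise by $\ell+O_K(1)$ and $\ln X$ by $2\beta\ell+O_K(1)$. Both increase strictly, so the stopping point depends continuously on $\nu$. By (E1) and the intermediate value theorem, for small $\rho_0$ both are reached simultaneously at some $\nu$ satisfying

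$$\frac{2\nu}{2-\nu}=2\beta+o(1).$$

This is the value in (11). The elapsed time is

$$(1+o(1))\frac{\Lambda\ell}{\nu(2-\nu)}=(1+o(1))\frac{(1+\beta)^2}{4\beta}\,\Lambda\ell,$$

and the final state has $X=K^{-4}$, independently of $\rho_0$. This completes the proof of Result 2.
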